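\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathpartir}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\pa}{\mathbin{\wp}}
\newcommand{\vp}{\mathbin{\vec\wp}}
\newcommand{\vt}{\mathbin{\vec\otimes}}
\newcommand{\sq}{\mathbin{\lhd}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ftwo}{\mathbb{F}_2}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}

\begin{document}

\title{On calculi for Pomset logic and semicommutative linear logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pomset logic and semicommutative linear logic are noncommutative extensions of multiplicative linear logic defined through proof-nets. Slavnov found cut-free calculi for them, in which every sequent is decorated with a reachability relation. For a sequent of $n$ formulas this relation takes $2^{\Theta(n\log n)}$ bits.

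We give cut-free, sound and complete calculi whose decorations take $3^n$ bits, and prove that every calculus of the same kind needs $2^{n-O(\log n)}$ bits. We also determine which reachability relations occur, up to one auxiliary conclusion.

Our main result is that decorations cannot be replaced by finitely many further axioms: \emph{neither Pomset logic nor semicommutative logic, with or without Mix, is finitely axiomatizable}. In particular, no deep inference system with finitely many rewrite rules is sound and complete for Pomset logic, even with cut. No complexity-theoretic hypothesis is used.
\end{abstract}

\maketitle

\section{Introduction}

Several extensions of multiplicative linear logic (MLL) have a noncommutative connective lying between tensor and par. The first was \emph{Pomset logic} of Retor\'e~\cite{Retore}, whose theorems are specified by a correctness criterion for proof-nets. Guglielmi's system \emph{BV}~\cite{Guglielmi} has the same language and is given by finitely many deep inference rules. In the \emph{semicommutative logic} ScMLL of Slavnov~\cite{Slavnov}, Retor\'e's self-dual connective splits into a dual pair. Slavnov's main theorem provides ScMLL, ScMLL+Mix and Pomset logic with cut-free sequent calculi, at the price of attaching additional data to sequents.

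For about twenty years BV was expected to axiomatize Pomset logic. Nguy\~{\^e}n and Stra{\ss}burger~\cite{NS} refuted this, and proved that provability in Pomset logic is $\Sigma_2^p$-complete. Thus Slavnov's decorations are the known way to obtain a sequent calculus for it. The subject of this paper is how far they can be reduced, and whether they can be avoided.

\subsection{Decorated sequents}
The decoration used in~\cite{Slavnov}, and in its reconstruction in~\cite{NS}, lists the ways in which conclusions of a proof-net can be joined in pairs by disjoint paths. We observe that the pairing can be forgotten: it suffices to know at which conclusions the paths start and at which they end. This gives a calculus for each of the three logics in which a sequent of $n$ formulas carries a subset of $\{-1,0,1\}^n$ (Theorem~\ref{thm:calculus}).

Slavnov asked which reachability relations occur in proof-nets~\cite[Section~3.1]{Slavnov}. We show that, if one auxiliary conclusion is allowed, the only constraint is closure under taking subsets (Theorem~\ref{thm:realize}). It follows that his decorations need $2^{(1/2+o(1))n\log_2 n}$ bits, whereas ours need at most $3^n$. It also follows that any decorations serving the same purpose need $2^{n-O(\log n)}$ bits (Theorem~\ref{thm:lower}). So the optimal size is $2^{\Theta(n)}$.

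\subsection{Finite axiomatizations}
One might still hope for a calculus with no decorations, obtained for instance by adding a few rules to BV. Two obstacles are known, and neither excludes this.

Tiu~\cite{Tiu} proved that BV has no cut-free presentation with rules of bounded depth. But BV itself has finitely many deep rules, and it has a sequent calculus with cut~\cite{NS}. The complexity results of~\cite{NS} exclude systems for Pomset logic with polynomially bounded proofs, provided that $\mathrm{NP}\neq\mathrm{coNP}$. Besides being conditional, this says nothing about derivations with cut, whose size has no evident bound. The analogous theorem of Das and Stra{\ss}burger~\cite{DS} on linear rewriting in Boolean logic is conditional in the same way.

We settle the question negatively (Theorem~\ref{thm:main}). For every $k$ we construct a theorem of Pomset logic, of size polynomial in $k$, which does not follow by modus ponens from substitution instances of theorems of size at most $k$. It is the image of a theorem of ScMLL, so the result applies to all three logics. The separation of BV from Pomset logic becomes the first step of an infinite hierarchy.

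The formula encodes a directed graph with good expansion. We show that each subformula occurring in a derivation of it determines, up to a small error, a partition of the vertices into two parts. The partition does not say which part is which. In a small axiom the parts can be named consistently, while in our formula they cannot. This gives an invariant with values in $\Ftwo$.

Some of the ingredients are borrowed. Encoding arcs by the noncommutative connective, and making two paths exclude each other by sending them through one edge in opposite directions, are ideas of the hardness proof in~\cite{NS}. Three-valued labelings of proof-nets go back to Retor\'e's semantic characterization of correctness~\cite{Retore94}; compare also the up-down switchings of~\cite{SK}. Our graph comes from the deletion method of Erd\H{o}s~\cite{Erdos}, and parity obstructions on expanders are familiar in proof complexity~\cite{Urquhart}.

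\section{The logics}
We take for granted proof-nets for MLL and MLL+Mix and their sequentialization theorems: the proof-structures that satisfy the switching criterion are exactly the translations of sequent derivations~\cite{DR,FR}.

\subsection{Language}
Formulas of ScMLL are built from literals $p,p^\bot$ with the connectives $\otimes,\pa,\vt,\vp$. Formulas of Pomset logic use $\otimes,\pa,\sq$. The connectives $\vt,\vp,\sq$ are called \emph{ordered}. Negation exchanges $\otimes$ with $\pa$ and $\vt$ with $\vp$, fixes $\sq$, and keeps the order of arguments.

The \emph{pomset projection} replaces $\vt$ and $\vp$ by $\sq$. It commutes with negation and substitution. The \emph{commutative projection} replaces $\vt$ by $\otimes$, and replaces $\vp$ and $\sq$ by $\pa$.

\subsection{Proof-nets}
A \emph{proof-structure} consists of syntax trees of formulas, drawn with the roots at the bottom, and two kinds of additional edges. \emph{Axiom links} join dual literals and form a perfect matching of the literal occurrences. \emph{Cut-links} join disjoint pairs of roots labeled by dual formulas. The remaining roots are the \emph{conclusions}.

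Paths and cycles have a direction of traversal and do not repeat vertices. A path or cycle \emph{turns} at $A\circ B$ if it passes consecutively through $A$, $A\circ B$, $B$ (from left to right) or through $B$, $A\circ B$, $A$ (from right to left). It is \emph{permitted} if it has no turn at a $\pa$, and all its turns at ordered connectives are from left to right.

\begin{defi}
A proof-structure of Pomset logic is a \emph{proof-net} if it has no permitted cycle. A proof-structure is a proof-net of ScMLL, respectively ScMLL+Mix, if it has no permitted cycle and its commutative projection is a proof-net of MLL, respectively MLL+Mix. A sequent is \emph{derivable} if it consists of the conclusions of a proof-net. A derivable formula is a \emph{theorem}.
\end{defi}

This restates the definitions of~\cite{Slavnov}, where a permitted path is described as an essentially directed path in the second round of some switching. Agreement with Retor\'e's definition is proved in~\cite[Section~5]{Slavnov}.

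The pomset projection takes proof-nets to proof-nets. Theorems are closed under substitution, as one sees by replacing axiom links with identity proof-nets.

\subsection{Cut-elimination}
In all three logics, a derivable sequent has a cut-free proof-net~\cite{Retore,Slavnov}. We shall also use the individual reduction step, so we recall its proof.

\begin{lem}\label{lem:reduction}
Suppose that a proof-structure has no permitted cycle. Replace a cut-link between $X\circ Y$ and its dual, together with these two vertices, by cut-links between $X$ and $X^\bot$ and between $Y$ and $Y^\bot$. The result has no permitted cycle.
\end{lem}

\begin{proof}
Let $\gamma$ be a permitted cycle in the result. If it uses only one new link, reroute it through the old link. If it uses both, we may assume by duality that it passes from $X$ to $X^\bot$.

If $\gamma$ passes from $Y$ to $Y^\bot$, close its segment from $X^\bot$ to $Y$ through the old link. Otherwise $\gamma$ has a segment from $X^\bot$ to $Y^\bot$ and a segment from $Y$ to $X$. If $\circ$ is $\pa$, close the first by a turn at the dual tensor. If not, close the second by a turn from left to right at $X\circ Y$. In each case the original structure has a permitted cycle, a contradiction.
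\end{proof}

\section{Sequent calculus}

\subsection{Decorated sequents}
Let $\rho$ be a proof-structure with conclusions $\Gamma$. A \emph{system} in $\rho$ is a set of pairwise disjoint permitted paths, each leading from a conclusion to another conclusion. Its \emph{boundary} is the function $\Gamma\to\{-1,0,1\}$ equal to $1$ at the starting points, $-1$ at the end points and $0$ elsewhere. Let $\Phi(\rho)$ be the set of boundaries of all systems in $\rho$.

A \emph{decorated sequent} $\vdash\Gamma:\Phi$ is a sequent together with a set $\Phi\subseteq\{-1,0,1\}^\Gamma$. To each connective we assign a subset of $\{-1,0,1\}^2$:
\begin{gather*}
T_{\pa}=\{(a,b)\mid ab=0\},\qquad
T_{\otimes}=T_{\pa}\cup\{(-1,1),(1,-1)\},\\
T_{\circ}=T_{\pa}\cup\{(-1,1)\}\quad\mbox{if $\circ$ is ordered.}
\end{gather*}
For a decoration $\Phi$ of $\Gamma,A,B$ put
\[
\Phi^\circ=\{(s,a+b)\mid (s,a,b)\in\Phi,\ (a,b)\in T_\circ\}.
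\]

\begin{lem}\label{lem:link}
Let $\rho$ have conclusions $\Gamma,A,B$ and no permitted cycle. Let $\rho'$ be obtained by attaching the vertex $A\circ B$. Then $\rho'$ has a permitted cycle iff $(0,a,-a)\in\Phi(\rho)$ for some $a\neq0$ with $(a,-a)\in T_\circ$. If it has none, then $\Phi(\rho')=\Phi(\rho)^\circ$.
\end{lem}

\begin{proof}
A permitted cycle of $\rho'$ consists of a turn at the new vertex and a path of $\rho$ between $A$ and $B$. This gives the first assertion.

Take a system in $\rho'$ and delete the new vertex. Either nothing changes, or one path is shortened, or one path is split at a permitted turn. We get a system in $\rho$ with boundary $(s,a,b)$, where $(a,b)\in T_\circ$, and the original boundary is $(s,a+b)$.

Conversely, take a system in $\rho$ with such a boundary. If exactly one of $a,b$ is nonzero, extend the corresponding path. If both are nonzero, the path with an end at $A$ differs from the path with an end at $B$, since otherwise $\rho'$ would have a permitted cycle. Join the two paths at the new vertex.
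\end{proof}

\subsection{Sequent rules}
The rules are the following. In the $(\otimes)$ and $(\vt)$ rules the coordinates of $\Phi\times\Psi$ are ordered as $\Gamma,\Delta,A,B$.
\begin{mathpar}
\inferrule{ }{\vdash p,p^\bot:\{(0,0),(1,-1),(-1,1)\}}
\and
\inferrule{\vdash\Gamma,A:\Phi \\ \vdash\Delta,B:\Psi}{\vdash\Gamma,\Delta,A\circ B:(\Phi\times\Psi)^\circ}\;(\circ=\otimes,\vt)
\\
\inferrule{\vdash\Gamma,A,B:\Phi}{\vdash\Gamma,A\pa B:\Phi^{\pa}}\;(\pa)
\and
\inferrule{\vdash\Gamma,A,B:\Phi \\ (0,-1,1)\notin\Phi}{\vdash\Gamma,A\circ B:\Phi^\circ}\;(\circ=\vp,\sq)
\\
\inferrule{\vdash\Gamma:\Phi \\ \vdash\Delta:\Psi}{\vdash\Gamma,\Delta:\Phi\times\Psi}\;(\mathrm{Mix})
\and
\inferrule{\vdash\Gamma,A:\Phi \\ \vdash\Delta,A^\bot:\Psi}{\vdash\Gamma,\Delta:\Phi;\Psi}\;(\mathrm{Cut})
\end{mathpar}
Here $\Phi;\Psi=\{(s,t)\mid (s,a)\in\Phi\mbox{ and }(t,-a)\in\Psi\mbox{ for some }a\}$. Each logic uses the rules for its own connectives, and ScMLL omits Mix.

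Erasing the decorations and the side condition gives \emph{plain derivations}. These translate to proof-structures as in MLL.

\subsection{Soundness and completeness}

\begin{thm}\label{thm:calculus}
In each of the three logics, a plain derivation can be decorated iff its proof-structure $\rho$ is a proof-net, and then its conclusion receives the decoration $\Phi(\rho)$. A sequent is derivable iff one of its decorations has a derivation, and then it has a cut-free one.
\end{thm}

\begin{proof}
We show by induction that a derivation can be decorated iff $\rho$ has no permitted cycle, and that the decoration is then $\Phi(\rho)$. Axioms and Mix are immediate. A new cut-link joins two disjoint structures. It lies on no cycle, and splitting a system at this link gives the formula for $\Phi;\Psi$.

The other rules are covered by Lemma~\ref{lem:link}. The $(\otimes)$ and $(\vt)$ rules create no cycle, since $A$ and $B$ lie in disjoint structures. The $(\pa)$ rule creates no permitted cycle. The $(\vp)$ and $(\sq)$ rules create one exactly when the side condition fails. For ScMLL and ScMLL+Mix the commutative projection of $\rho$ is a proof-net, because it comes from a sequent derivation. This proves the first assertion.

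It remains to obtain every cut-free proof-net from a cut-free plain derivation. Its commutative projection is a proof-net of MLL or MLL+Mix. In the case of Pomset logic this holds because a cycle in a switching turns only at tensors, and so is permitted. Sequentialize the projection and restore the ordered connectives.
\end{proof}

\section{Which decorations occur}

\subsection{Networks}
A \emph{conflict graph} is a finite directed multigraph $D=(V,E)$ without loops, together with a symmetric irreflexive relation of \emph{conflict} on its arcs. A set of arcs is \emph{free} if no two of them conflict. We associate with $D$ two proof-structures of ScMLL, its \emph{open} and \emph{closed networks}.

Let $e$ be an arc from $u$ to $v$, and let $f_1,\dots,f_m$ be the arcs conflicting with it. Take new variables $p_{e,i},q_{e,i}$ for $0\le i\le m$, called the \emph{variables of $e$}. The formulas
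\[
p_{e,i}^\bot\vp q_{e,i}^\bot
\]
are \emph{diodes}. Call $p_{e,0}$ an \emph{exit} of $u$ and $q_{e,m}$ an \emph{entry} of $v$. For $1\le i\le m$ put $\inn(e,f_i)=q_{e,i-1}$ and $\out(e,f_i)=p_{e,i}$.

Each conflicting pair $\{e,f\}$ has the \emph{junction}
\[
\bigl(\out(f,e)\vt\inn(e,f)\bigr)\otimes\bigl(\out(e,f)\vt\inn(f,e)\bigr).
\]
Each vertex $v$ has the \emph{junction}
\[
x_v\otimes(\mathrm{Ex}_v*\mathrm{En}_v).
\]
Here $x_v$ is a new variable, $\mathrm{Ex}_v$ and $\mathrm{En}_v$ are the tensor products of the exits and of the entries of $v$, and empty factors are omitted. The connective $*$ is $\otimes$ in the open network and $\vt$ in the closed one.

Finally, take a new variable $w_J$ for each junction $J$. The conclusions of the network are the \emph{ports} $x_v^\bot$, the diodes, the formulas $J\vt w_J$, and the \emph{hub} $\bigotimes_J w_J^\bot$. Each variable occurs once with each sign, which determines the axiom links.

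The \emph{route} of $e$ is the permitted path from $p_{e,0}$ to $q_{e,m}$ that turns at the diodes of $e$ in order. Between them it passes from $\inn(e,f_i)$ to $\out(e,f_i)$ through the root of their junction. Routes of distinct arcs are disjoint iff the arcs do not conflict.

\begin{lem}\label{lem:network}
The closed network is a proof-net of ScMLL. Its systems of paths between ports correspond to the free sets of arcs with pairwise distinct ends. The open network is a proof-net of ScMLL if $D$ has no free directed cycle.
\end{lem}

\begin{proof}
The commutative projection is derivable in MLL as follows. Build each $J\otimes w_J$ from axioms by the tensor rule, join the resulting sequents by forming the hub, and form the diodes by the par rule.

Let $\gamma$ be a permitted cycle, or a permitted path between ports. If $\gamma$ met the hub, it would leave the hub along the axiom link of some $w_J$. It would then have to turn from right to left at $J\vt w_J$. Hence $\gamma$ avoids the hub and all the vertices $J\vt w_J$.

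Diodes are traversed from left to right. So $\gamma$ enters a junction at a variable $q_{e,i}$ or $x_v$, and leaves at a variable $p_{e,i}$ or $x_v$. In the junction of $\{e,f\}$, passing from $\inn(e,f)$ to $\out(f,e)$ is a turn from right to left, so $\gamma$ must pass to $\out(e,f)$. Thus $\gamma$ consists of whole routes, of passages through vertex junctions, and possibly of the axiom links of two ports.

In the open network, a permitted cycle therefore gives a closed walk in $D$ with a free set of arcs. Such a walk contains a free directed cycle.

In the closed network, passing from an entry to an exit is a turn from right to left. So there are no permitted cycles, and a path between ports contains exactly one route. Conversely, the route of an arc from $u$ to $v$ extends to a permitted path from $x_u^\bot$ to $x_v^\bot$. These paths are disjoint for a free set of arcs with distinct ends.
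\end{proof}

\subsection{Reachability relations}
A \emph{matching} on $\{1,\dots,n\}$ is a set of ordered pairs in which no number appears twice. A system of paths between $n$ numbered conclusions determines a matching. The reachability relation of~\cite{Slavnov} amounts to the set of all matchings so obtained.

\begin{thm}\label{thm:realize}
In each of the three logics, a set $\mathcal M$ of matchings on $\{1,\dots,n\}$ is the reachability relation among $n$ of the conclusions of a proof-net iff it is nonempty and closed under subsets. The proof-net can be taken cut-free, with conclusions $x_1^\bot,\dots,x_n^\bot,W$.
\end{thm}

\begin{proof}
The conditions are necessary, since the empty set is a system and every subset of a system is a system.

Conversely, let $V=\{1,\dots,n\}$. Take an arc from $i$ to $j$ for each $M\in\mathcal M$ and each $(i,j)\in M$. Let two arcs conflict when they come from different matchings. The free sets of arcs then represent the subsets of members of $\mathcal M$. Apply Lemma~\ref{lem:network} to the closed network, and join the conclusions other than ports by $\pa$ into one formula $W$. This creates neither permitted cycles nor permitted paths between ports. For Pomset logic take the pomset projection.
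\end{proof}

For even $n$, any subset of the $n!/(n/2)!$ perfect matchings can be prescribed. Slavnov's decorations therefore need $2^{(1/2+o(1))n\log_2n}$ bits, which is also the order of the number of all matchings.

\subsection{A lower bound}
Regard sequents as lists. A \emph{decoration scheme} assigns an object, its decoration, to each cut-free plain derivation that translates to a proof-net. We impose a condition only on the rule $(\vp)$, or $(\sq)$ for Pomset logic. The decoration of the premise, together with the two active formulas and their positions, must determine whether the rule produces a proof-net and, if it does, the new decoration. Both Slavnov's decorations and ours form such schemes.

\begin{thm}\label{thm:lower}
Let $n\ge3$. In each of the three logics, every decoration scheme takes at least $2^{b}$ values on sequents of $n+1$ formulas, where
\[
b=\binom{n-3}{\lfloor (n-3)/2\rfloor}\ge\frac{2^{n-3}}{n-2}.
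\]
\end{thm}

\begin{proof}
For a set $S=\{1=s_1<s_2<\dots<s_{2r}=n\}$ define matchings
\[
M_S=\{(s_{2j-1},s_{2j})\mid 1\le j\le r\},\qquad
M'_S=\{(s_{2j},s_{2j+1})\mid 1\le j<r\}\cup\{(n,1)\}.
\]
Let $C(S)$ be the set of those $i$ with $s_{2j-1}\le i<s_{2j}$ for some $j$. The map $C$ is a bijection onto the subsets of $\{1,\dots,n-1\}$ that contain $1$ and $n-1$. Let $\mathcal U$ consist of the $b$ sets $S$ with $|C(S)|=2+\lfloor(n-3)/2\rfloor$.

For $S,T\in\mathcal U$ we claim that there is a directed cycle alternating between $M_S$ and $M'_T$ iff $S=T$. There is one if $S=T$. Conversely, such a cycle consists of $(n,1)$ and an increasing path from $1$ to $n$. Each interval $[i,i+1]$ is covered by a step of this path. If the step is in $M_S$, then $i\in C(S)$. If it is in $M'_T$, then $i\notin C(T)$. Thus $C(T)\subseteq C(S)$, and $S=T$ because the sizes are equal.

For $\mathcal H\subseteq\mathcal U$, let $\rho_{\mathcal H}$ be the proof-net given by Theorem~\ref{thm:realize} for the empty matching and the subsets of the $M_S$ with $S\in\mathcal H$. Choose a plain derivation of it. Given $T\in\mathcal U$, apply the $(\vp)$ or $(\sq)$ rule to $x_i^\bot,x_j^\bot$ for all $(i,j)\in M'_T$ in turn. By the claim, the result has a permitted cycle iff $T\in\mathcal H$. So the decoration of the derivation of $\rho_{\mathcal H}$ determines $\mathcal H$.
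\end{proof}

In particular, partial orders on formulas, or relations of any fixed arity, do not suffice for a decoration scheme.

\section{Finite axiomatizations}
In this section we work in Pomset logic. To accommodate systems such as BV, we also allow a self-dual unit $\mathbb I$. In a proof-structure it is a leaf without an axiom link, and no cycle passes through it.

The \emph{size} of a formula is its number of leaves. A \emph{$k$-axiom} is a substitution instance of a theorem of size at most $k$. A \emph{$k$-derivation} is a tree built from $k$-axioms by modus ponens:
\[
\inferrule{G \\ G^\bot\pa H}{H}
\]
Fix $k\ge1$ and put $\eps=1/(200k)$.

\subsection{The formula}

\begin{lem}\label{lem:graph}
There is a directed graph without loops on $N$ vertices, with $\eps N\ge2$ and $N=k^{O(1)}$, such that:
\begin{enumerate}
\item there is no directed cycle of length at most $13$;
\item for any sets $A,B$ of at least $\eps N$ vertices each, not necessarily disjoint, there is an arc from $A$ to $B$.
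\end{enumerate}
\end{lem}

\begin{proof}
Put $d=8/\eps^2$ and $N=48(2d)^{13}$. On $2N$ vertices, choose each arc independently with probability $d/N$. The expected number of directed cycles of length at most $13$ is at most $12(2d)^{13}=N/4$. So with probability at least $3/4$ there are at most $N$ of them.

For given $A,B$ there are at least $\eps^2N^2/2$ possible arcs, and the probability that none is chosen is at most $e^{-4N}$. Hence (2) fails with probability at most $2^{4N}e^{-4N}<1/2$.

Take a graph that satisfies (2) and has at most $N$ short cycles. Delete $N$ vertices, including one from each short cycle.
\end{proof}

Replace each arc of this graph by $13$ parallel arcs, with \emph{colours} $1,\dots,13$. Let distinct arcs conflict when they have the same colour. The resulting conflict graph $D=(V,E)$ has no free directed cycle, by (1). So its open network is a proof-net of ScMLL, and the par of its conclusions is a theorem of ScMLL of size $O(N^4)$. We write the pomset projection of this theorem as
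\[
F=(\cdots(K_1\pa K_2)\pa\cdots)\pa K_m,
\]
where the $K_i$ are the projections of the conclusions. We shall prove that $F$ has no $k$-derivation.

\subsection{Tame classes}
The \emph{class} of a formula $Z$ is the vector $[Z]\in\Ftwo^E$ whose $e$-th coordinate is the parity of the number of leaves of $Z$ carrying a variable of $e$, with either sign. We have
\[
[Z^\bot]=[Z],\qquad [X\circ Y]=[X]+[Y],\qquad [G]=0\mbox{ for every theorem }G.
\]
For $\varphi\colon V\to\Ftwo$ define $\delta\varphi\in\Ftwo^E$ by $\delta\varphi(e)=\varphi(u)+\varphi(v)$, where $u,v$ are the ends of $e$.

\begin{defi}
A vector $f\in\Ftwo^E$ is \emph{tame}, with \emph{potential} $\varphi$, if there are at most four exceptional colours and at most $26\eps N$ exceptional vertices such that $f(e)=\delta\varphi(e)$ whenever neither the colour of $e$ nor an end of $e$ is exceptional.

A vector is \emph{local} if there is a set of at most two vertices meeting every arc in its support.
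\end{defi}

A local vector is tame with potential $0$.

\begin{rem}\label{rem:F}
Every subformula of a $K_i$ has a local class, since it involves only the arcs at one vertex, or at most two arcs. If $K_i$ contains the junction of a vertex $v$, then $[K_i]$ is $\delta$ of the indicator function of $v$. Otherwise $[K_i]=0$. Hence
\[
[K_1\pa\cdots\pa K_i]=\delta\chi_i,
\]
where $\chi_i$ is the indicator function of the vertices whose junctions occur in $K_1,\dots,K_i$. In particular all subformulas of $F$ have tame classes.
\end{rem}

For $\nu\colon E\to\mathbb Z$, the \emph{weight} $\nu(P)$ of a path $P$ is the sum of $\nu$ over its arcs.

\begin{lem}\label{lem:rigid}
If $|\nu(P)|\le1$ for every free directed path $P$ in $D$, then $\nu\bmod 2$ is tame.
\end{lem}

\begin{proof}
Every arc has weight $-1$, $0$ or $1$. For $\sigma=\pm1$, call a colour \emph{$\sigma$-heavy} if its arcs of weight $\sigma$ have at least $\eps N$ distinct heads and at least $\eps N$ distinct tails.

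Suppose that for each $\sigma$ at most one colour is $\sigma$-heavy. Declare the heavy colours exceptional. For each other colour and each $\sigma$, the arcs of that colour and of weight $\sigma$ are covered by fewer than $\eps N$ vertices. Declare these vertices exceptional. There are fewer than $26\eps N$ of them, and $0$ is a potential.

Otherwise, after renaming colours and possibly negating $\nu$, the colours $1$ and $2$ are both $1$-heavy. Let $A$ be the set of heads of arcs of colour $1$ and weight $1$. Let $B$ be the set of tails of arcs of colour $2$ and weight $1$.

Let $Q$ be a walk from $A$ to $B$ of at most three arcs, with distinct colours other than $1$ and $2$. Extend it by an arc of colour $1$ and weight $1$ at the beginning, and by an arc of colour $2$ and weight $1$ at the end. By Lemma~\ref{lem:graph}(1) the result is a path, and it is free. Thus $\nu(Q)+2\le1$. Since also $\nu(Q)\ge-1$, we get $\nu(Q)=-1$.

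Declare exceptional the colours $1,2,3,4$, and the vertices that have no arc from $A$ or no arc to $B$. By Lemma~\ref{lem:graph}(2) there are fewer than $2\eps N$ such vertices. For every other vertex $v$ choose an arc $a_v$ of colour $3$ from $A$ to $v$, and an arc $b_v$ of colour $4$ from $v$ to $B$. If $e$ goes from $u$ to $v$, and neither its colour nor its ends are exceptional, then
\[
\nu(a_u)+\nu(e)+\nu(b_v)=-1=\nu(a_v)+\nu(b_v).
\]
So $\nu(e)=\nu(a_v)-\nu(a_u)$, and $v\mapsto\nu(a_v)\bmod2$, extended arbitrarily to the exceptional vertices, is a potential.
\end{proof}

\subsection{Cut formulas}
The next lemma controls all the formulas that can appear in a derivation of $F$, however large they are.

\begin{lem}\label{lem:tame}
Every subformula $Z$ of a formula in a $k$-derivation of $F$ has a tame class.
\end{lem}

\begin{proof}
The formulas of the derivation are theorems and have class $0$. By induction upwards from the root, every other $Z$ is a subformula of $F$, or of $G$ or $G^\bot$ for a left premise $G$ of modus ponens. By Remark~\ref{rem:F} and the equality $[Z^\bot]=[Z]$, we may assume that $Z$ is an occurrence of a subformula in such a $G$.

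Translate the derivation to a proof-structure as follows. For each axiom choose a cut-free proof-net. At each application of modus ponens, delete the root of $G^\bot\pa H$ and join $G$ to $G^\bot$ by a cut-link. This link joins two disjoint structures, so it lies on no cycle. We obtain a proof-net with conclusion $F$.

Apply Lemma~\ref{lem:reduction} until all cut-links join leaves, and call the result $\Pi_0$. Do the same, but leave the cut between $Z$ and $Z^\bot$ unreduced when it appears, and call the result $\Pi_Z$. Neither structure has a permitted cycle. They differ only in that $\Pi_0$ joins the corresponding leaves of $Z$ and $Z^\bot$ directly, by cut-links which we call \emph{$Z$-links}.

In $\Pi_0$ the axiom links and the cut-links between literals form disjoint paths and cycles. A cycle of this kind would be permitted, so there are none. Each path joins two leaves of $F$, and all its vertices carry the same variable. Each variable of $F$ occurs in $F$ exactly twice. Therefore, apart from isolated cuts between units, $\Pi_0$ is the cut-free proof-net of $F$ with its axiom links subdivided, and every literal of $Z$ lies on the subdivided link of its variable. In particular the routes are permitted paths of $\Pi_0$.

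Give a traversal of a $Z$-link the sign $+1$ if it goes from $Z$ to $Z^\bot$, and $-1$ otherwise. We claim that \emph{the signs alternate along every permitted path of $\Pi_0$}. Suppose that two consecutive signs are $+1$. The segment between the two links leads from a leaf of $Z^\bot$ to a leaf of $Z$. It meets no other leaf of $Z$ or $Z^\bot$, because passing through one would use its $Z$-link. In $\Pi_Z$, continue this segment down to the root of $Z$, across the cut-link, and up to the starting leaf. This adds no turns, so we have a permitted cycle in $\Pi_Z$, a contradiction. The case of two signs $-1$ is symmetric.

Let $\nu(e)$ be the sum of the signs along the route of $e$. This route traverses the subdivided links of the variables of $e$, each once, and no others. Hence $\nu\bmod2=[Z]$.

If $P$ is a free directed path in $D$, its routes are disjoint. They concatenate to a permitted path through the vertex junctions, which contain only tensors. By the claim, $|\nu(P)|\le1$, and Lemma~\ref{lem:rigid} applies.
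\end{proof}

\subsection{The invariant}
We use the following consequence of Lemma~\ref{lem:graph}(2).

\begin{lem}\label{lem:constant}
Let $X\subseteq V$ and $\psi\colon V\to\Ftwo$. Suppose that, for some colour, $\delta\psi$ vanishes on all arcs of that colour with no end in $X$. Then $\psi$ is constant outside a set of fewer than $|X|+\eps N$ vertices.
\end{lem}

\begin{proof}
Every colour forms a copy of the graph of Lemma~\ref{lem:graph}. No arc joins $\psi^{-1}(0)\setminus X$ to $\psi^{-1}(1)\setminus X$, so one of these sets has fewer than $\eps N$ elements.
\end{proof}

Choose a potential $\varphi_f$ for each tame $f$, taking $\varphi_f=0$ when $f$ is local. In particular $\varphi_0=0$.

Suppose that $f$, $g$ and $f+g$ are tame. Together they have at most $12$ exceptional colours and at most $78\eps N$ exceptional vertices. Away from these, $\delta(\varphi_f+\varphi_g+\varphi_{f+g})$ vanishes. There are $13$ colours, so Lemma~\ref{lem:constant} gives $c(f,g)\in\Ftwo$ such that
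\begin{equation}\label{eq:c}
\varphi_f(v)+\varphi_g(v)+\varphi_{f+g}(v)=c(f,g)
\end{equation}
for all but fewer than $79\eps N$ vertices $v$. Since $79\eps N<N/(2k)$, the value $c(f,g)$ is unique. Note that $c(0,g)=0$.

\begin{defi}
If all subformulas of $Z$ have tame classes, put
\[
I(Z)=\sum c([X],[Y])\in\Ftwo,
\]
where the sum is over all occurrences of compound subformulas $X\circ Y$ in $Z$.
\end{defi}

Clearly $I(Z^\bot)=I(Z)$.

\begin{lem}\label{lem:zero}
Every formula in a $k$-derivation of $F$ has invariant $0$.
\end{lem}

\begin{proof}
The invariants are defined by Lemma~\ref{lem:tame}. In an application of modus ponens we have $[G]=0$, and so
\[
I(G^\bot\pa H)=I(G)+I(H)+c(0,[H])=I(G)+I(H).
\]
It therefore suffices to consider an axiom $A$, obtained by substitution from a theorem $A_0$ of size at most $k$.

Each variable occurs in $A_0$ equally often with the two signs. Thus the contributions to $I(A)$ from inside the substituted formulas cancel in pairs. There remain fewer than $k$ terms, one for each connective of $A_0$. Each instance of~\eqref{eq:c} fails at fewer than $N/(2k)$ vertices, so there is a vertex $v$ at which all these instances hold. Then
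\[
I(A)=\sum\bigl(\varphi_{[X]}(v)+\varphi_{[Y]}(v)+\varphi_{[X\circ Y]}(v)\bigr),
\]
where $X\circ Y$ ranges over the instances of the compound subformulas of $A_0$.

Every vertex of the tree of $A_0$ other than the root and the leaves contributes twice. The root contributes $\varphi_0(v)=0$, and so does each unit. The other leaves fall into pairs with equal classes. Hence $I(A)=0$.
\end{proof}

\begin{lem}\label{lem:one}
$I(F)=1$.
\end{lem}

\begin{proof}
The connectives inside the $K_i$ contribute $0$, since all the classes involved are local. With $f_i=\delta\chi_i$ as in Remark~\ref{rem:F}, we therefore have
\[
I(F)=\sum_{i=2}^m c(f_{i-1},[K_i]).
\]
By Lemma~\ref{lem:constant}, the function $\varphi_{f_i}+\chi_i$ equals a constant $t_i$ outside fewer than $27\eps N$ vertices. Also $\varphi_{[K_i]}=0$, and $\chi_{i-1}$ differs from $\chi_i$ at no more than one vertex. So
\[
\varphi_{f_{i-1}}+\varphi_{[K_i]}+\varphi_{f_i}=t_{i-1}+t_i
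\]
outside fewer than $54\eps N+1<N/2$ vertices. It follows that $c(f_{i-1},[K_i])=t_{i-1}+t_i$, and $I(F)=t_1+t_m$.

The vector $f_1$ is local, and $\chi_1$ is nonzero at no more than one vertex. Thus $t_1=0$. On the other hand $\chi_m$ is identically $1$, so $f_m=0$ and $\varphi_{f_m}=0$. Thus $t_m=1$.
\end{proof}

Lemmas~\ref{lem:zero} and~\ref{lem:one} give the main result.

\begin{thm}\label{thm:main}
For every $k$ there is a theorem of ScMLL, of size $k^{O(1)}$, whose pomset projection has no $k$-derivation.

Consequently, none of ScMLL, ScMLL+Mix and Pomset logic is axiomatized by finitely many axiom schemes and modus ponens.
\end{thm}

\begin{proof}
A $k$-derivation of $F$ would give both $I(F)=0$ and $I(F)=1$. For the second assertion, let $k$ bound the sizes of the schemes. The pomset projection takes every derivation from them to a $k$-derivation.
\end{proof}

\subsection{Other formalisms}
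By a \emph{finite deep inference system} we mean finitely many axiom schemes together with finitely many rewrite rule schemes $A\to B$, applicable to any subformula. An equation counts as two rules. The rules need not be linear, and they may include cut.

\begin{cor}\label{cor:deep}
None of the three logics has a sound and complete finite deep inference system.
\end{cor}

\begin{proof}
Let $A\to B$ be a rule of such a system, with distinct variables in place of its metavariables. The theorem $A^\bot\pa A$ has a derivation, and it rewrites to $A^\bot\pa B$. So the latter is a theorem too. Pass to pomset projections. For each connective $\circ$ we also have the theorems
\[
(p^\bot\pa q)^\bot\pa\bigl((p\circ r)^\bot\pa(q\circ r)\bigr),\qquad
(p^\bot\pa q)^\bot\pa\bigl((r\circ p)^\bot\pa(r\circ q)\bigr).
\]
Let $k$ bound the sizes of all these theorems and of the axiom schemes. By induction on a context $S$, every instance of $S[A]^\bot\pa S[B]$ has a $k$-derivation. So modus ponens simulates every rewriting step, contrary to Theorem~\ref{thm:main}.
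\end{proof}

Now consider sequent calculi, reading commas as $\pa$, context variables as formula variables, and an empty context as $\mathbb I$. Further structural connectives are allowed if they are read as logical ones, as with Retor\'e's series-parallel sequents discussed in~\cite{NS}. Call a rule scheme with premises $P_1,\dots,P_r$ and conclusion $C$ \emph{valid} if the pomset projection of
\[
P_1^\bot\pa\bigl(\cdots\pa(P_r^\bot\pa C)\bigr)
\]
is a theorem. The usual multiplicative rules, including Cut and Mix, are valid.

\begin{cor}
None of the three logics has a complete sequent calculus consisting of finitely many valid rule schemes.
\end{cor}

\begin{proof}
Take the displayed formulas as axioms, so that each rule is simulated by $r$ applications of modus ponens. The associativity, commutativity and unit laws implicit in sequents are finitely many rewrite rules, and are simulated as in Corollary~\ref{cor:deep}.
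\end{proof}

\begin{cor}
There is an infinite strictly increasing chain of finitely axiomatized logics between BV and Pomset logic, whose union is Pomset logic.
\end{cor}

\begin{proof}
Let $L_k$ consist of the formulas that have a $k$-derivation. Up to renaming of variables there are finitely many theorems of size at most $k$, so $L_k$ is finitely axiomatized. The rules of BV are sound for Pomset logic~\cite{NS}, so for large $k$ the logic $L_k$ contains BV, by the simulation in Corollary~\ref{cor:deep}. The union of the $L_k$ is Pomset logic, and no single $L_k$ equals it.
\end{proof}

\section{Conclusion and further work}
For Pomset logic and for semicommutative logic, with or without Mix, decorations of $2^{\Theta(n)}$ bits are necessary and sufficient for a decoration scheme. No finite set of axioms, deep inference rules or valid sequent rules can take their place.

Three questions are not settled here. The first is the exact base of the exponential, which our bounds place between $2$ and $3$. The second is to describe the reachability relations that occur without the auxiliary conclusion of Theorem~\ref{thm:realize}. The third concerns rules, applied only at the top level, that preserve derivability without being valid. Our invariant does not apply to them.

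It would also be interesting to adapt the invariant to linear inferences in Boolean logic, with the aim of removing the complexity hypothesis from~\cite{DS}.

\end{document}
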